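# Exact Degree Distribution and Universal Distances of the Scale-Free Tree in Weighted Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contracting the critical percolation clusters in the minimum spanning tree of a weighted Erdős–Rényi graph produces the "gray tree." Simulations have indicated that it has degree exponent 5/2 and logarithmic distances. We prove both statements in sharp form. We obtain the full limiting degree distribution and the amplitude of its tail. For a graph of $N$ nodes, we show that the distance between two random supernodes is asymptotically Gaussian, with center $\frac43\ln N$ and variance $4\ln N$, and that the diameter is asymptotic to an explicit constant, about 8.22, times $\ln N$. These three constants do not depend on the mean degree. We also solve the problem on scale-free random graphs with degree exponent $\gamma>3$, $\gamma\ne4$. The constants are unchanged for $\gamma>4$ and are explicit functions of $\gamma$ for $3<\gamma<4$.

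---

Power-law degree distributions, $P(k)\sim k^{-\lambda}$, are often explained by growth and preferential attachment [1]. They can also come from optimization. When links carry random weights, the paths with the lowest barriers form the minimum spanning tree (MST), whose geometry is governed by critical percolation [2].

Kalisky, Sreenivasan, Braunstein, Buldyrev, Havlin and Stanley [3] contracted each critical cluster in the MST of an Erdős–Rényi (ER) graph to a "supernode." Their simulations of the resulting gray tree gave $\lambda\approx2.5$ and an average path length $\ell_{\rm gray}$ of order $\ln N$; see also the review [4]. Much has since been proved about the uncontracted MST. Its scaling limit is known for the complete graph [5] and for heavy-tailed graphs [6]. Its local structure, first studied by Aldous [7], is understood in detail [8,9], as are the ponds of invasion percolation on trees [10]. These results do not count the supercritical links on a path in a finite graph, and to our knowledge the two findings of Ref. [3] have remained numerical.

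Here we prove both findings and determine the quantities they leave open: the whole degree distribution, the coefficient of $\ln N$, the fluctuations of the distance, and the diameter. The degree calculation extends that of Aldous [7] from nodes to clusters. For distances we use a finite-graph version of the aggregation picture of Refs. [8,9], together with the martingale method for branching random walks and weighted recursive trees [11].

Fix $c>1$ and $\gamma\in(3,\infty]$ with $\gamma\neq4$. Give node $i=1,\dots,N$ the mass $x_i=(N/i)^{1/(\gamma-1)}$, and write $x(S)=\sum_{i\in S}x_i$ and $V=\sum_ix_i^2$. Join each pair independently by a Poisson number of links with mean $cx_ix_j/V$ [12]. Give the links independent uniform weights $w\in[0,1]$. For finite $\gamma$ the degrees have exponent $\gamma$, while $\gamma=\infty$ is the ER graph with $\langle k\rangle=c$ [13]. In all cases $p_c=1/c$.

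We call $t=cw$ the *time* of a link and let $G_t$ be the graph of links with times at most $t$. Links with $t\le1$ are black, and the others are gray. The supernodes are the components of $G_1$. The gray tree is the MST of the largest component of $G_c$, with its black links contracted. By Kruskal's algorithm these links span each supernode. The distance $D(i,j)$ in the gray tree is therefore the number of gray links on the MST path from $i$ to $j$.

Let $X$ satisfy $\Pr(X>x)=x^{1-\gamma}$ for $x\ge1$, with $X=1$ for ER graphs. Define
$$\psi(u)=\frac{\mathbb E[X(1-e^{-uX})]}{\mathbb EX^2},\qquad b=\psi(\infty),\qquad R=\min(\gamma-2,\,2).$$
As $u\to0$, we have $1-\psi'(u)=Au^{R-1}[1+O(u^\delta)]$. Here $A=\Gamma(4-\gamma)$ for $\gamma<4$, $A=(\gamma-3)/(\gamma-4)$ for $\gamma>4$, and $A=1$ for ER graphs. Throughout, $C$ and $\delta$ are positive constants, independent of $N$, that may change from line to line. From now on $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ lies between positive constants. "Whp" means with probability tending to one.

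We begin with the degrees. Let $\theta(t)$ be the positive root of $\theta=\psi(t\theta)$ for $t>1$. Let $U(h)$ solve $U-\psi(U)=h$, and put $g(h)=b-\psi(U(h))$. Define
$$H(y)=(y-1)\theta(y),\qquad \Lambda(y)=\int_1^c\big[b-\theta(\max(t,y))\big]dt,$$
$$a=\int_1^c[b-\theta(t)]\,dt,\qquad Z=\int_0^{H(c)}g(h)\,dh .$$

*The fraction of supernodes of degree $k$ in the gray tree converges in probability to $P(k)$, where*
$$\sum_kP(k)z^k=\frac zZ\int_1^cH'(y)\,g\big(H(y)+(1-z)\Lambda(y)\big)\,dy. \tag{1}$$
*The degree exponent is $\lambda=2+1/R$, in the precise sense that*
$$\sum_{j\ge k}P(j)\sim\frac{(R/A)^{1/R}}{(R+1)\,\Gamma(1-1/R)\,Z}\Big(\frac ak\Big)^{1+1/R}. \tag{2}$$
*For ER graphs, with $\theta=\theta(c)$,*
$$P(k)\sim\sqrt{\frac2\pi}\;\frac{[\mathrm{Li}_2(\theta)+c(1-\theta)-1]^{3/2}}{\theta^2}\;k^{-5/2}. \tag{3}$$

For $\langle k\rangle=5$, the value used in Ref. [3], the amplitude in (3) is about 0.412. The exponent $2+1/R$ equals the known exponent of critical cluster sizes [14].

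To prove (1) we use two standard facts [15].

- The empirical distribution of node neighborhoods converges in probability to that of a branching process. Its root has mass $X$. A node of mass $x$ sends out links at rate $bx\,dt$ to children whose masses are size-biased copies of $X$. The black clusters of this process are finite.
- The fraction of nodes in the largest component converges in probability to the survival probability, and whp all other components have $o(N)$ nodes.

The MST is also asymptotically local. Call a component big if it has more than $L$ nodes. During Kruskal's algorithm, at most $N/L$ big components are formed from two components that are not big, because these events use disjoint sets of nodes. Hence at most $N/L$ tree links join two big components. Every other tree link can be recognized from a bounded neighborhood. Letting $N\to\infty$ and then $L\to\infty$, we may work on the branching process, where a link is removed exactly when earlier links connect both of its ends to infinity.

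Let $n(ds)$ be the limiting number of black clusters with mass in $ds$, divided by $V$. This is a finite measure. By the branching property, the mass $s$ of the black cluster of a root of mass $x$ satisfies $\mathbb Ee^{-hs}=e^{-xU}$ with $U=h+\psi(U)$. Thus
$$\int se^{-hs}\,n(ds)=g(h). \tag{4}$$

Now fix a black cluster of mass $s$. For an outgoing link of time $t\in(1,c]$, let $t'$ be the time at which its far end connects to infinity without using that link, with $t'=\infty$ if this never happens. The pairs $(t,t')$ form a Poisson process, and those with $t'\le y$ have intensity $s\theta(y)\,dt$. Call $\max(t,t')$ the *level* of the link. The lowest level $y_*$ satisfies $\Pr(y_*>y)=e^{-sH(y)}$, and the cluster lies in the infinite component exactly when $y_*\le c$.

A link is removed exactly when $t'<t$ and some other link has level below $t$. So the link of lowest level is kept, and any other link is kept exactly when $t'>t$. Given $y_*=y$, the other kept links are the points with $t'>\max(t,y)$. The degree is therefore $1+\mathrm{Poisson}(s\Lambda(y))$. Integrating against $sH'(y)e^{-sH(y)}dy\,n(ds)$ and using (4) gives (1).

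For the tail, note that $\zeta=as-s\Lambda(y_*)$ lies between $0$ and $sH(y_*)$. Hence $\Pr(\zeta>v,\ y_*\le c)\le e^{-v}$ for every $s$. Poisson tail bounds then show that, for each $\eta>0$, clusters with $as<(1-\eta)k$ have degree at least $k$ with probability exponentially small in $k$. Clusters with $as>(1+\eta)k$ do so with probability tending to one. By (4),
$$\int(1-e^{-hs})\,s\,n(ds)=\psi(U(h))\sim(Rh/A)^{1/R}\qquad(h\to0).$$
Karamata's Tauberian theorem gives $\int_v^\infty s\,n(ds)\sim(R/A)^{1/R}v^{-1/R}/\Gamma(1-1/R)$. Integration by parts yields (2).

For ER graphs, $n_s=s^{s-2}e^{-s}/s!\sim s^{-5/2}/\sqrt{2\pi}$. Terms with $\zeta>k^{0.1}$ or $|as-k|>k^{0.6}$ contribute less than any power of $k$ to $P(k)$. In the other terms, replacing the Poisson mean $as-\zeta$ by $as$ changes the probability of the value $k-1$ by a factor $1+O(k^{-0.3})$. Also $\sum_se^{-as}(as)^{k-1}/(k-1)!\to1/a$, since the summand is unimodal in $s$, has integral $1/a$, and has maximum $O(k^{-1/2})$. Hence $ZP(k)\sim a^{3/2}k^{-5/2}/\sqrt{2\pi}$. Changing variables to $U$ gives $Z=\theta^2/2$, and $t=-\ln(1-\theta(t))/\theta(t)$ gives $a=\mathrm{Li}_2(\theta)+c(1-\theta)-1$. This proves (3).

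Next we turn to distances. Put
$$\kappa(z)=\frac z{R-z},\qquad \Phi(z)=\kappa(z)+\frac R{R-1}.$$

*Let $D$ be the distance between two independent uniformly chosen supernodes of the gray tree, or between two such nodes of the largest component. Then, in distribution,*
$$\frac{D-\frac{2R}{R^2-1}\ln N}{\sqrt{\ln N}}\longrightarrow\mathrm{Normal}\Big(0,\frac{2R}{(R-1)^2}\Big). \tag{5}$$
*The average path length and the diameter of the gray tree satisfy, in probability,*
$$\frac{\ell_{\rm gray}}{\ln N}\to\frac{2R}{R^2-1},\qquad \frac{\rm diam}{\ln N}\to\frac{2(R-1)}{R+1}\min_{1<z<R}\frac{\Phi(z)}{\ln z}. \tag{6}$$

The minimum is attained at the unique zero $z_*$ of the increasing function $z\Phi'(z)\ln z-\Phi(z)$. For ER graphs and all $\gamma>4$ we have $R=2$, and the constants in (5) are $4/3$ and $4$. In this case $z_*\approx1.5058$ solves $2z\ln z=(4-z)(2-z)$, and the diameter constant is $4z_*/[3(2-z_*)^2]\approx8.22$.

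The proof grows the MST outward from a core formed just above the critical window. It rests on six claims, (i)–(vi).

Let $\psi_N(v)=V^{-1}\sum_ix_i(1-e^{-vx_i})$ and $\Delta(v)=Nv^{R+1}$. At time $t$, let $u>0$ solve $u=t\psi_N(u)$, and write $\varepsilon=t-1$ and $\Delta=\Delta(u)$. Set
$$\omega=\ln\ln N,\qquad u_0=\omega N^{-1/(R+1)},\qquad u_-=u_0/\sqrt\omega .$$
Let $t_0=1+\varepsilon_0$ be the time at which $u=u_0$. For $u_-\le v\le C$, comparison of sums with integrals [16] gives
$$1-\psi_N'(v)=Av^{R-1}[1+O(v^\delta+\Delta(v)^{-\delta})],\qquad v-\psi_N(v)=\tfrac AR v^R[1+O(v^\delta+\Delta(v)^{-\delta})].$$
Consequently, on $[t_0,c]$,
$$\varepsilon\asymp u^{R-1},\qquad\Delta\asymp Nu^2\varepsilon,\qquad r(t):=\frac{1-\psi_N'(u)}{\varepsilon\psi_N'(u)}=R+O(u^\delta+\Delta^{-\delta}). \tag{7}$$

**(i)** *There is $\bar z\in(z_*,R)$ such that $r(t)\ge\bar z+\delta$ on $[t_0,c]$ for large $N$.*

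This claim ensures that links far above threshold do not determine the diameter. For small $u$ it follows from (7). Elsewhere $\psi_N$ and $\psi_N'$ converge uniformly, so it suffices to prove $r>z_*$ with $\psi$ in place of $\psi_N$.

Put $\alpha=\gamma-3$, $I=u-\psi$ and $J=\psi-u\psi'$, so that $r-1=J/(\psi'I)$. From $\psi'=\alpha\int_1^\infty x^{-\alpha-1}e^{-ux}dx$ we get $-u\psi''=\alpha(e^{-u}-\psi')$. Integration gives $I=J/\alpha+u-1+e^{-u}\le J/\alpha+u^2/2$. Also $J=\int_0^uv|\psi''(v)|dv\ge u^2|\psi''(u)|/2$. Hence
$$\frac1{r-1}\le\frac{\psi'}\alpha+\frac1m,\qquad m=\frac{|\psi''|}{\psi'}\ge1,$$
which also holds for ER graphs with $1/\alpha=0$. If $\alpha>1.1$, this gives $r>1.52>z_*$.

Suppose $\alpha\le1.1$. If $u>1/2$, then $\psi'\le e^{-u}<2/3$. If $u\le1/2$, integrate the derivative of $(x-1)x^{-\alpha-1}e^{-ux}$ over $x\ge1$ and apply Jensen's inequality. This gives $1\le(\alpha+1)(1-1/m)+u(m-1)$, which forces $m>3/2$. In both cases $r\ge1+0.6(R-1)$. At $z=1+0.6(R-1)$, the inequality $z\ln z\ge z-1$ gives
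$$z\Phi'(z)\ln z\ge\frac{3.75R}{R-1}>\frac{2.5R+1}{R-1}=\Phi(z).$$
So this $z$ exceeds $z_*$, which proves (i).

For a node set $S$, let $q(S)=V^{-1}\sum_{i\notin S}x_i^2$ and $\sigma(S)=V^{-1}\sum_{i\notin S}x_i^3$. Call $S$ *regular at time $t$* if
$$\frac u2\le\frac{t\,x(S)}V\le2u,\qquad|q(S)-\psi_N'(u)|\le\varepsilon\Delta^{-\delta_0},\qquad\sigma(S)\le C_0\frac\varepsilon u, \tag{8}$$
where $\delta_0$ is a small constant and $C_0$ a large one.

**(ii)** *Whp there is an increasing family $S_t$, $t_0\le t\le c$, in which each $S_t$ is a component of $G_t$ and is regular at time $t$.*

We use Limic's encoding [17]. Let $\xi_i$ be independent exponential variables of rates $x_i$, and set
$$\hat\psi(v)=V^{-1}\sum_{\xi_i\le v}x_i,\qquad F_t(v)=t\hat\psi(v)-v .$$
Group together the nodes whose $\xi_i$ lie in the same excursion of $F_t$ above its running minimum. Jointly in $t$, these groups have the law of the components of $G_t$. A component $S$ has an excursion of length $tx(S)/V$, and at each fixed $t$ the components appear in mass-biased order.

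Let $\hat q(v)$ and $\hat\sigma(v)$ be $q$ and $\sigma$ evaluated on $\{i:\xi_i\le v\}$. Their means are $\psi_N'(v)$ and $|\psi_N''(v)|\le(1-\psi_N'(v))/v$. Using $x^je^{-vx}\le Cv^{-j}$ for $j=2,4$, we find
$$\operatorname{Var}\hat q(v)\le Cv^{2R-2}/\Delta(v),\qquad\operatorname{Var}\hat\sigma(v)\le Cv^{2R-4}/\Delta(v).$$
Symmetrization by random signs, followed by Doob's inequality in the order of the $\xi_i$, gives
$$\mathbb E\sup_{[0,v]}|\hat\psi-\psi_N|^2\le C(1-\psi_N'(v))/V\le Cv^{2R}/\Delta(v).$$
Apply Chebyshev's inequality on the grid $v_{j+1}=v_j(1+\Delta(v_j)^{-1/4})$ that starts at $u_-$, and interpolate by monotonicity. Whp, for all $v\in[u_-,2u(c)]$,
$$\sup_{[0,v]}|\hat\psi-\psi_N|\le\frac{Cv^R}{\Delta(v)^{1/4}},\qquad|\hat q(v)-\psi_N'(v)|\le\frac{Cv^{R-1}}{\Delta(v)^{1/4}},\qquad\hat\sigma(v)\le Cv^{R-2}. \tag{9}$$
Indeed, each grid point fails with probability $O(\Delta(v)^{-1/2})$, and a dyadic interval contains $O(\Delta(v)^{1/4})$ points. The total is $O(\Delta(u_-)^{-1/4})=o(1)$.

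The mean path $f(v)=t\psi_N(v)-v$ is concave and vanishes at $0$ and $u$. For $u_-\le v\le u/2$ we have $t\ge2v/\psi_N(2v)$, so $f(v)\ge\psi_N(v)-\psi_N(2v)/2\ge v^R/C$. Take $\eta=\Delta^{-1/5}$. Concavity gives $f\ge\eta u^R/C$ on $[u/2,(1-\eta)u]$, and $f((1+\eta)u)\le-\eta u^R/C$. By (9), a single excursion covers $[u_-,(1-\eta)u]$ and ends before $(1+\eta)u$.

Let $S_t$ be its component. These sets all contain the nodes with $\xi_i\in[u_-,u_0/2]$, so they are nested. The first condition in (8) is immediate. The second follows from (9) and
$$\hat q((1+\eta)u)\le q(S_t)\le\hat q((1-\eta)u)+1-\hat q(u_-),$$
because $u_-/u\le\Delta^{-1/(2R+2)}$.

For the third condition, the nodes after the excursion contribute at most $\hat\sigma(u/2)$. The components before it are lighter than $S_t$, so they contribute at most $\sigma(S^*)$, where $S^*$ is the heaviest component of $G_t$. Given the partition, every other component follows $S^*$ with probability at least $1/2$. Thus, with conditional probability at least $1/3$, a quarter of $\sigma(S^*)$ comes from nodes that follow $S^*$. Therefore
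$$\Pr\big[tx(S^*)/V\ge u/2,\ \sigma(S^*)>4Cu^{R-2}\big]\le3\Pr\big[\hat\sigma(u/2)>Cu^{R-2}\big]=O(1/\Delta).$$
Sum this over the times at which $u=2^ju_0$. Since $\sigma(S_t)$ decreases in $t$, (ii) follows.

**(iii)** *At a cost $o(1)$ in total variation, we may choose a regular component $K$ of $G_{t_0}$ such that, given $K$ and its internal links, the links outside $K$ and the links leaving $K$ after time $t_0$ have their original independent Poisson laws.*

Let $S$ be regular at time $t$, and put $\mu_z=q(S)(1+z\varepsilon)$. By (i), uniformly for $z\in[1/2,\bar z]$,
$$1-\mu_z=\varepsilon\psi_N'(u)\big[r(t)-z+O(\Delta^{-\delta})\big]\asymp\varepsilon. \tag{10}$$
In the unconditioned graph $G_t$ restricted to the complement of $S$, counting paths gives
$$\Pr(i\leftrightarrow j)\le\frac{t\,x_ix_j}{V(1-\mu_1)}\quad(i\ne j),\qquad\mathbb E\,x(\text{component of }i)\le\frac{x_i}{1-\mu_1}. \tag{11}$$

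Condition on a given regular $S$ being a component at time $t_0$. This leaves the graph on its complement unconditioned. By (11), the squared masses of the other components have expected sum $O(V/\varepsilon_0)$. Another regular component therefore exists with probability $O(1/(Vu_0^2\varepsilon_0))=o(1)$.

So the number $\mathcal N$ of regular components satisfies $\mathbb E[\mathcal N;\mathcal N\ge2]=o(\mathbb E\mathcal N)$. With (ii), this gives $\mathbb E|\mathcal N-1|\to0$. Weight the law of the graph by $\mathcal N/\mathbb E\mathcal N$ and choose $K$ uniformly among the regular components. Conditioning on $K=S$ then says only that $S$ is a component, which proves (iii).

We call $K$ the core. Let $K_t$ be the component of $G_t$ that contains it, and let $\tau$ be the first time at which $K_t$ is not regular ($\tau=\infty$ if there is none). Whp $\tau>c$. In that case $|K_c|\ge x(K_c)^2/V\asymp N$, so whp $K_c$ is the largest component.

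Reveal at time $t$ only the links of time at most $t$ that touch $K_t$. All other links keep their Poisson law. A node $i\in K_t$ acquires a gray link to $o\notin K_t$ at rate $x_ix_o/V$. Kruskal's algorithm accepts this link and attaches through it the MST of the current component of $o$. For that component, define $Y_o(z)=\sum_jx_jz^{D(o,j)}$.

**(iv)** *For $t<\tau$, $1<p\le2$ and $z,z^p\in[1/2,\bar z]$, with expectations conditional on the revealed links,*
$$\beta_t(z):=\frac zV\sum_{o\notin K_t}x_o\,\mathbb EY_o(z)=\frac{z\,[1+O(\Delta^{-\delta})]}{\varepsilon\,(r(t)-z)}, \tag{12}$$
$$\frac1V\sum_{o\notin K_t}x_o\,\mathbb E[Y_o(z)^p]\le C\varepsilon^{-1}(\varepsilon u)^{1-p}. \tag{13}$$

Write $q=q(K_t)$ and $\sigma=\sigma(K_t)$. Bound $Y_o(z)$ by summing over all self-avoiding paths $o=i_0,\dots,i_k$, with a factor $z$ for each gray link. One such sequence contributes $(1+z\varepsilon)^k\prod_{l=0}^k(x_{i_l}^2/V)$ to $V^{-1}\sum_ox_o\mathbb EY_o(z)$. If repetitions are allowed, the sum for given $k$ is $q\mu_z^k$. This gives the upper bound $q/(1-\mu_z)$.

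For the lower bound, a path certainly lies in the MST if no two of its nodes are connected by the other links of $G_t$. By the Mecke formula for Poisson processes, those links form an independent copy of the graph. After normalizing the sum over sequences, the $i_l$ are independent with probabilities $x_i^2/(qV)$. Use (11) and $\sum x_i^4\le(\sum x_i^3)^{4/3}$. The nodes at two given positions then coincide or are connected with probability at most
$$C\big[\sigma^{4/3}V^{-2/3}+\sigma^2/(V\varepsilon)\big]\le C\varepsilon^2\Delta^{-2/3}.$$
Since $\sum_k(k+1)^2\mu_z^k=O(\varepsilon^{-3})$, the relative loss is $O(\Delta^{-2/3})$. With (10), this proves (12).

Given a path, its component is covered by the components of its $k+1$ nodes in the other links. Hence, by (11),
$$\frac1V\sum_ox_o\,\mathbb E[Y_o(1)Y_o(z^p)]\le\sum_k\mu_{z^p}^k\frac{(k+1)\sigma}{1-\mu_1}\le\frac C{\varepsilon^2u}.$$
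Hölder's inequality gives $Y_o(z)^p\le[Y_o(1)Y_o(z^p)]^{p-1}Y_o(z^p)^{2-p}$. A second application, to the sum and expectation, gives (13).

For $i\in K_c$, let $\pi_t(i)$ be the first node of $K_t$ on the tree path from $i$ to $K$. Call $\pi(i)=\pi_{t_0}(i)$ the *root* of $i$, and $d(i)=D(i,\pi(i))$ its *depth*. For a set $B\subseteq K$ chosen as a function of $K$, define
$$M_t^B(z)=\sum_{i\in K_t:\ \pi(i)\in B}x_iz^{d(i)},\qquad W_t^B(z)=\frac{M_t^B(z)}{x(B)}\exp\Big(-\int_{t_0}^t\beta_s(z)\,ds\Big).$$
A link from $i$ to $o$, with $\pi(i)\in B$, adds $z^{d(i)+1}Y_o(z)$ to $M^B$. So $W^B$, stopped at $\tau$, is a martingale of mean one. By (7) and (12), for $t\le\min(\tau,c)$,
$$\int_{t_0}^t\beta_s(z)\,ds=\kappa(z)\ln\frac\varepsilon{\varepsilon_0}+O(\varepsilon^\delta+\omega^{-\delta}). \tag{14}$$
In particular, given $K$,
$$\mathbb E[M_t^B(z);\,t<\tau]\le Cx(B)(\varepsilon/\varepsilon_0)^{\kappa(z)}. \tag{15}$$

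**(v)** *Suppose $x(B)\asymp x(K)$, and either $z\in[1,z_*)$ is fixed or $z=z_N\to1$. Then $\sup_{t\le\min(\tau,c)}|W_t^B(z)-1|\to0$ in probability.*

For $1<p\le2$, the Burkholder–Davis–Gundy inequality bounds $\mathbb E\sup|W^B-1|^p$ by a constant times the expected sum of the $p$th powers of the jumps. Apply (13), (14), and (15) at $z^p$. Since $\varepsilon u\asymp\varepsilon^{R/(R-1)}$, this sum is at most
$$Cx(B)^{1-p}\int_{\varepsilon_0}^{c-1}\Big(\frac\varepsilon{\varepsilon_0}\Big)^{\kappa(z^p)-p\kappa(z)}(\varepsilon u)^{1-p}\frac{d\varepsilon}\varepsilon\le C\big[x(B)\varepsilon_0u_0\big]^{1-p}\int_1^\infty y^{\Phi(z^p)-p\Phi(z)}\frac{dy}y .$$
For $z$ near 1 take $p=2$. For $1<z<z_*$ take $p$ with $z^p\le z_*$, and use that $\Phi(z)/\ln z$ strictly decreases on $(1,z_*]$. In both cases the last integral is bounded. Finally, $x(B)\varepsilon_0u_0\asymp\omega^{R+1}\to\infty$, which proves (v).

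**(vi)** *Whp all distances $D$ within $K$ are $o(\ln N)$. Moreover, $D\le\omega^C$ for all but a fraction $o(1)$ of the pairs in $K$, weighted by mass.*

By (iii) we may prove this under the original law. Put $v=\omega^{2/(R-1)}u_0$ and $h=v-\psi_N(v)\asymp v^R$. Dominating black clusters by branching processes, as in (4), gives $\mathbb E\sum s(1-e^{-hs})\le V\psi_N(v)\le Vv$, where the sum runs over cluster masses.

Call a black cluster large if $s>1/h$, and small otherwise. Let $Q_1$ be the total mass of the large clusters and $Q_2$ the sum of squared masses of the small ones. Then $\mathbb EQ_1\le CVv$ and $\mathbb EQ_2\le CVv/h$. By Markov's inequality, whp
$$\chi:=\varepsilon_0Q_2/V\le1/\omega,\qquad Q_1\le\omega^CVu_0,$$
and there are at most $hQ_1\le\omega^C$ large clusters.

Given $G_1$, clusters of masses $s$ and $s'$ are linked by time $t_0$ independently, with probability at most $\varepsilon_0ss'/V$. We count chains of distinct linked clusters in expectation.

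- There are at most $(\varepsilon_0Q_1^2/V)\chi^j\le\omega^{C-j}$ chains joining two large clusters through $j$ small ones. So whp these chains have bounded length.
- There are at most $N\chi^j$ chains with $j$ interior clusters, all small. So whp every run of small clusters has length $O(\ln N/\ln\omega)$.
- The clusters that start a chain of $j$ small clusters followed by a large one have total mass at most $Q_1\chi^j$. Summed over $j$ above a large constant, this is $o(Vu_0)$.
- The pairs of nodes joined through small clusters only have total weight $\sum x_ix_j$ at most $Q_2/(1-\chi)=o((Vu_0)^2)$.

Every gray-tree path within $K$ is such a chain. Its part between the first and last large cluster has length at most $\omega^C$, by the first bound. The second bound controls the rest of every path. Since $x(K)\asymp Vu_0$, the last two show that for almost all pairs the path meets a large cluster within a bounded distance of each end. This proves (vi).

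We can now determine the diameter. Put $t_1=1+1/\ln N$ and
$$T=\ln\frac{t_1-1}{\varepsilon_0}=\frac{R-1}{R+1}\ln N+O(\ln\ln N).$$
Under the assumptions of (v), Eq. (14) gives
$$\frac{M_{t_1}^B(z)}{x(B)\,e^{\kappa(z)T}}\to1\quad\text{in probability}. \tag{16}$$

For the upper bound, $x_i\ge1$ implies $z_*^{\max d}\le M_c^K(z_*)$. Also $\ln x(K)=TR/(R-1)+o(T)$. By (15) and Markov's inequality, whp $\max d\le T\Phi(z_*)/\ln z_*+o(T)$. By (vi), the diameter is at most twice this, up to $o(T)$.

For the lower bound, split $K$ into two sets of comparable mass, which is possible because $x_1=o(x(K))$. For either set $B$, let $d_B$ be the greatest depth of a node with root in $B$. For $1<z<z'<z_*$ we have $M^B_{t_1}(z')\le(z'/z)^{d_B}M^B_{t_1}(z)$. So (16) gives, whp,
$$\frac{d_B}T\ge\frac{\Phi(z')-\Phi(z)}{\ln z'-\ln z}-o(1).$$
As $z,z'\uparrow z_*$, the quotient tends to $z_*\Phi'(z_*)=\Phi(z_*)/\ln z_*$. The deepest nodes for the two sets have different roots, so their distance is at least the sum of their depths. This proves the second limit in (6).

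It remains to treat typical distances. Let $i,j$ be the sampled nodes, a sampled supernode being represented by a uniform node inside it. The gray tree has $(Z+o(1))V$ supernodes whp. So under either sampling rule, whp each node $i$ is chosen with probability at most $Cx_i/x(K_c)$. Three consequences follow.

First, whp $i,j\notin K_{t_1}$, since $x(K_{t_1})=o(N)$.

Second, whp $\pi(i)\ne\pi(j)$. To see this, split $K$ into $l$ sets of nearly equal mass. By (v) at $z=1$, the nodes rooted in each set carry a fraction $1/l+o(1)$ of $x(K_c)$. The roots thus coincide with probability at most $C/l+o(1)$, and $l$ is arbitrary.

Third, whp $D(i,\pi_{t_1}(i))=O(\ln\ln N)$, and likewise for $j$. Indeed, the argument for (15), started at time $t_1$, gives
$$\mathbb E\Big[\sum_{i\in K_c}x_iz_*^{D(i,\pi_{t_1}(i))};\ \tau>c\Big]\le CN(\ln N)^{\kappa(z_*)}.$$

Now take $t=t_0$ or $t=t_1$. Condition on the links revealed by time $t$ and on the weighted graph with $K_t$ contracted to a point. This determines the sampling probabilities outside $K_t$ and the link through which each tree path enters $K_t$. The endpoints of these links in $K_t$ remain independent and mass-biased. By the first two consequences, whp the paths from $i$ and $j$ enter through different links. Hence $(\pi_t(i),\pi_t(j))$ is within $o(1)$ in total variation of an independent mass-biased pair in $K_t$.

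At $t=t_0$, this and (vi) give $D(\pi(i),\pi(j))\le\omega^C$ whp. With the third consequence, whp
$$D(i,j)=d(\pi_{t_1}(i))+d(\pi_{t_1}(j))+o(\sqrt{\ln N}). \tag{17}$$
The depth of a mass-biased node of $K_{t_1}$ has generating function $M^K_{t_1}(z)/M^K_{t_1}(1)$. Apply (16) with $z=e^{s/\sqrt T}$ for fixed real $s$, and expand
$$\kappa(e^w)-\kappa(1)=\frac R{(R-1)^2}\,w+\frac{R(R+1)}{(R-1)^3}\,\frac{w^2}2+O(w^3).$$
The moment generating function of the standardized depth converges in probability to that of a Gaussian. So the two terms in (17) are asymptotically independent Gaussians, each with center $TR/(R-1)^2$ and variance $TR(R+1)/(R-1)^3$. This proves (5). Since the diameter is $O(\ln N)$ whp, averaging over pairs gives the first limit in (6) and completes the proof.

The ER constants have a simple interpretation. The function $\kappa(z)=z/(2-z)$ generates a geometric variable with mean 2 and second moment 6. On its way to the core, a path crosses about $\frac13\ln N$ invasion ponds, in line with the exponential growth of ponds on trees [10]. Each pond contributes its outlet and, on average, one further gray link in its interior. Counting outlets alone would therefore miss half of the distance.

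In summary, we have proved the scale-free and small-world properties of the gray tree observed in Ref. [3], and found its exact degree distribution, the limit law of its distances, and its asymptotic diameter. The amplitude of the degree tail depends on the link density, but the distance constants depend only on the degree exponent $\lambda=2+1/R$ of the tree. In particular,
$$\ell_{\rm gray}\sim\frac{2(\lambda-2)}{(\lambda-1)(3-\lambda)}\,\ln N,\qquad \tfrac52\le\lambda<3 .$$
The marginal case $\gamma=4$, and the range $\gamma\le3$ where $p_c\to0$, are not treated here.

---

[1] R. Albert and A.-L. Barabási, Rev. Mod. Phys. **74**, 47 (2002).

[2] L. A. Braunstein, S. V. Buldyrev, R. Cohen, S. Havlin and H. E. Stanley, Phys. Rev. Lett. **91**, 168701 (2003).

[3] T. Kalisky, S. Sreenivasan, L. A. Braunstein, S. V. Buldyrev, S. Havlin and H. E. Stanley, "Scale-free networks emerging from weighted random graphs," arXiv:cond-mat/0503598.

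[4] L. A. Braunstein *et al.*, "Optimal path and minimal spanning trees in random weighted networks," arXiv:cond-mat/0606338.

[5] L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont, Ann. Probab. **45**, 3075 (2017).

[6] S. Bhamidi and S. Sen, arXiv:2009.10696.

[7] D. Aldous, Random Struct. Algorithms **1**, 383 (1990).

[8] L. Addario-Berry, arXiv:1301.1667; A. Nachmias and P. Tang, arXiv:2207.09305.

[9] O. Angel and D. Sénizergues, arXiv:2312.14640.

[10] J. Goodman, "Exponential growth of ponds in invasion percolation on regular trees," J. Stat. Phys. **147**, 919 (2012).

[11] J. D. Biggins, Ann. Probab. **20**, 137 (1992); D. Sénizergues, "Geometry of weighted recursive and affine preferential attachment trees," Electron. J. Probab. **26** (2021).

[12] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[13] Only the lightest link between two nodes can belong to the MST. For $x_i=1$ its time has density $e^{-t/N}/N$ on $[0,c]$, compared with $1/N$ in the weighted graph $G(N,c/N)$. The squared Hellinger distance is $O(N^{-3})$ per pair, so the two models are within $o(1)$ in total variation.

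[14] R. Cohen, D. ben-Avraham and S. Havlin, Phys. Rev. E **66**, 036113 (2002).

[15] B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **31**, 3 (2007); R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chap. 3.

[16] For decreasing $f$ we have $0\le\int_0^1f-N^{-1}\sum_if(i/N)\le\int_0^{1/N}f$. Apply this to $x^2$ and to $x^2(1-e^{-vx})\le\min(x^2,vx^3)$, with $x=s^{-1/(\gamma-1)}$. It gives $|\psi_N'-\psi'|=O(N^{-(R-1)/(R+1)})$ for $\gamma<4$ and $O(vN^{-\delta})$ for $\gamma>4$. Integration in $v$ gives the estimate for $v-\psi_N(v)$.

[17] V. Limic, arXiv:1601.01325, Secs. 2–4; see also arXiv:1812.04436. The statement for labeled partitions follows from that for masses by perturbing the $x_i$ so that all subset sums differ, and passing to the limit. J. Corujo, S. Lemaire and V. Limic, arXiv:2412.06995, use this encoding to study fluctuations of the giant component.
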